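\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\def\sym{{\rm sym}}
\def\loc{{\rm loc}}
\def\de{\,{\rm d}}
\def\e{{\rm e}}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\SS{\mathbb S}
\def\X{\mathcal X}
\def\F{\mathcal F}
\def\Ai{\mathsf A}
\def\eps{\varepsilon}

\title[Fractional strain-gradient plasticity without separation]{Strain-gradient plasticity from fractional dislocation energies without separation}
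\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the fractional energy for edge dislocations of Almi, Caponi, Friedrich, and Solombrino $\Gamma$-converges to the strain-gradient model of Garroni, Leoni, and Ponsiglione with no separation between the dislocations, no bound on their number, and no core penalization. The horizon is arbitrary and may be infinite. If it tends to zero, the dislocations may lie anywhere in the body. Otherwise they must keep a small distance from the boundary, and in the critical regime we find the exact threshold. We prove the corresponding result for frame-indifferent nonlinear energies as well.
\end{abstract}

\maketitle

\section{Introduction}

In planar semi-discrete models of a crystal, a system of edge dislocations is a measure $\mu=\sum_i\xi_i\delta_{x_i}$ with Burgers vectors $\xi_i$ in a lattice, and the strain satisfies $\Curl\beta=\mu$. Such a strain is not square integrable, so the elastic energy has to be regularized. Garroni, Leoni, and Ponsiglione~\cite{GLP} removed a core of radius $\eps$ around each defect. For about $|\log\eps|$ dislocations, they showed that the rescaled energy $\Gamma$-converges to the strain-gradient functional
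\begin{equation}\label{eq:intro}
\frac12\int_\Omega\C\beta:\beta\de x+\int_\Omega\varphi\Big(\frac{{\rm d}\mu}{{\rm d}|\mu|}\Big)\de|\mu|,\qquad\Curl\beta=\mu .
\end{equation}
They assume that the dislocations are \emph{well separated}, so that each self-energy can be computed on its own.

Almi, Caponi, Friedrich, and Solombrino~\cite{ACFS} proposed a regularization without cores. The energy is evaluated on a Riesz potential of the strain, of order $\alpha$ and with horizon $\rho$ in the sense of~\cite{BCMC}. They obtain~\eqref{eq:intro} as $\alpha\to0$, for $N\sim1/\alpha$ dislocations, provided that $\alpha\log\rho\to0$, that $N\rho^2\to0$, and that the balls $B_\rho(x_i)$ are pairwise disjoint and contained in $\Omega$. Their compactness proof does not apply to the classical Riesz potential. They leave open the extensions to general distributions of dislocations and to nonlinear energies.

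For the linear core-radius model, separation was removed by De Luca, Garroni, and Ponsiglione~\cite{DGP} in the self-energy regime and by Ginster~\cite{Gi} in the critical regime. Both works adapt the ball construction of Jerrard~\cite{Je} and Sandier~\cite{Sa}, and both add to the energy the penalization $|\mu|(\Omega)$, which bounds the number of defects from the start. Nonlinear energies are treated under separation in~\cite{SZ,MSZ,Gi2}, and in the regime of finitely many dislocations in~\cite{ADPP}. We know of no nonlinear result without separation in the critical regime. The fractional model presents two further difficulties. Its energy does not bound the number of dislocations, because short dipoles are arbitrarily cheap. Moreover, the regularized strain is not curl-free between the defects.

In this paper we answer both questions of~\cite{ACFS}, without changing the energy by any penalization. We allow any horizon $\rho\in(0,\infty]$ and any finite configuration at distance more than $\delta\ge0$ from $\partial\Omega$, where $\delta\to0$. Theorem~\ref{t:lin} gives compactness and $\Gamma$-convergence, in the critical and subcritical regimes, as soon as
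\begin{equation}\tag{H}\label{H}
\min\{\rho,\ \alpha\,\delta^{-2\alpha}\}\to0 .
\end{equation}
Thus for a vanishing horizon one can take $\delta=0$, and no restriction on the configurations remains. For a fixed horizon, or for the classical Riesz potential, a distance such as $\delta=\e^{-1/\alpha}$ is enough. Theorem~\ref{t:nl} is the analogous result for frame-indifferent energies, with the limit found in~\cite{MSZ} for separated dislocations. One might hope to drop~\eqref{H} too. Theorem~\ref{t:opt} shows that this is impossible: in the critical regime, \eqref{H} is also necessary. It also shows that the stronger compactness of~\cite{ACFS} is lost without separation.

The proof uses no ball construction. We count the dislocations visible at scale $s$ by a quantity $V_s(\mu)$, in which an atom $\xi\delta_x$ costs $|\xi|^{1/2}$ and a dipole of length $\ell$ costs $(|\xi|\ell/s)^{1/2}$. Merging atoms strictly lowers this cost. Hence, if $V_s$ hardly decreases from $s$ to a multiple of $s$, then $\mu$ is close to a separated configuration at that scale, and its energy can be estimated with Airy test functions. Iterating from the smallest scale upwards, we find that a configuration of bounded energy is essentially well separated at most scales. Concave costs of this kind come from the theory of flat chains and branched transport~\cite{Wh,Xia}, and the selection of good scales is in the spirit of~\cite{CGM}. The upper bound follows the scheme of~\cite{GLP,ACFS}.

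\paragraph*{\bf Outlook}
We do not identify the $\Gamma$-limit when~\eqref{H} fails. In the nonlinear model we assume that the region of large strains carries a negligible part of the self-energy; otherwise we expect the limit to depend on the energy density at infinity. The supercritical regime is not discussed, since there the lower bound of~\cite{ACFS} makes no use of separation.

\paragraph*{\bf Plan of the paper}
Section~\ref{s:prel} collects notation and known inequalities, and Section~\ref{s:main} contains the model and the theorems. The estimates for $V_s$ are in Section~\ref{s:count}. The three theorems are proved in Sections~\ref{s:lin}, \ref{s:nl}, and~\ref{s:opt}. The Appendix contains the estimates for the kernel.

\section{Preliminaries}\label{s:prel}

\subsection{Notation}
Throughout, $\Omega\subset\R^2$ is a bounded, simply connected Lipschitz domain and $d(x)\coloneqq\dist(x,\R^2\setminus\Omega)$. Functions on $\Omega$ are extended by zero, and $\mathcal M(\Omega)$ denotes the finite $\R^2$-valued measures on $\Omega$. We write $\|\cdot\|_p$ for the $L^p$ norm and $\varrho_t$ for a standard radial mollifier supported in $B_t$. For a Lipschitz function $\Phi$ and $s>0$ we set
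\[
|\Phi|_s\coloneqq\|\Phi\|_\infty+s\|\nabla\Phi\|_\infty .
\]
Let $J$ be the counterclockwise rotation by $\pi/2$, so that $\Curl F=\Div(FJ)$ for a matrix field $F$. The Airy stress $\Ai u\coloneqq-J\nabla^2u\,J^T$ of a scalar function $u$ is symmetric and divergence-free, and
\begin{equation}\label{eq:airy}
\int F^\sym:\Ai u\de x=\langle\Curl F,J\nabla u\rangle\qquad\text{for all }u\in C_c^\infty .
\end{equation}
The positive constants $c$ and $C$ may change from line to line.

\subsection{The Riesz potential with horizon}
As in~\cite{BCMC,ACFS}, fix a smooth nonincreasing function $\overline w\colon[0,\infty)\to[0,1]$, equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$. For $\alpha\in(0,\frac12)$ and $\rho\in(0,\infty]$ let $\bar\rho\coloneqq\min\{\rho,1\}$ and
\[
Q(x)\coloneqq\bar\rho^{-\alpha}\,\frac{2-\alpha}{\gamma_\alpha}\int_{|x|}^\infty\frac{\overline w(r/\rho)}{r^{3-\alpha}}\de r,\qquad
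\gamma_\alpha\coloneqq\frac{\pi2^\alpha\Gamma(\frac\alpha2)}{\Gamma(1-\frac\alpha2)} .
\]
Then $Q*\beta=\bar\rho^{-\alpha}\mathcal I^\alpha_\rho\beta$ in the notation of~\cite{ACFS}, and for $\rho=\infty$ this is the classical Riesz potential. The factor $\bar\rho^{-\alpha}$ tends to $1$ under the hypotheses of~\cite{ACFS}; in general it prevents the kernel from losing its mass. We define
\[
\omega(s)\coloneqq\Big(\frac{\min\{s,\rho\}}{\bar\rho}\Big)^\alpha,\qquad
\lambda(s)\coloneqq\int_0^s\omega(t)^2\frac{{\rm d}t}t,\qquad
\Lambda\coloneqq\lambda(1)=\frac1{2\alpha}+\log\frac1{\bar\rho}.
\]
The number $\Lambda$ is the order of the self-energy of one dislocation. Note that $s^\alpha\le\omega(s)\le1$ for $s\le1$. For $\kappa\in(0,1)$ define $\sigma_\kappa$ by $\lambda(\sigma_\kappa)=\kappa\Lambda$. Since $\omega^2=2\alpha\lambda$ on $(0,\bar\rho]$, $\omega=1$ on $[\bar\rho,1]$, and $2\alpha\Lambda\ge1$, we have
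\begin{equation}\label{eq:scales}
\kappa\le\omega^2\le1\ \text{ on }[\sigma_\kappa,1],\qquad
\sigma_\kappa\ge\e^{-\Lambda/\kappa},\qquad
\sigma_{\kappa'}\ge\sigma_\kappa\e^{(\kappa'-\kappa)\Lambda}\ \text{ for }\kappa<\kappa'<1 .
\end{equation}
The next lemma is proved in the Appendix.

\begin{lemma}\label{l:Q}
Let $s>0$ and $Q^s(y)\coloneqq\omega(s)^{-1}s^2Q(sy)$. The following hold with constants independent of $\alpha$, $\rho$, and $s$.
\begin{itemize}
\item[$(i)$] $Q$ vanishes outside $B_\rho$ and differs from $\bar\rho^{-\alpha}\gamma_\alpha^{-1}|x|^{\alpha-2}$ by a constant in $B_{\rho/2}$. Moreover,
\[
|\nabla^kQ(x)|\le C_k\alpha\,\omega(|x|)|x|^{-2-k},\qquad\Big|\int_{B_s}Q\de x-\omega(s)\Big|\le C\alpha\,\omega(s).
\]
\item[$(ii)$] If $h\in C_c^1(\R^2)$, then $\|Q*h-h\|_\infty\le C_h\alpha$.
\item[$(iii)$] If $h\in C^1(\R^2\setminus\{0\})$ is homogeneous of degree $-1$, then $|Q*h(x)-\omega(|x|)h(x)|\le C_h\alpha\,\omega(|x|)/|x|$.
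\item[$(iv)$] If $h\in\Delta^3C_c^\infty(\R^2)$, then $|Q^s*h(y)-h(y)|\le C_h\alpha(1+|y|)^{-6}$.
\end{itemize}
\end{lemma}

\subsection{Korn and rigidity inequalities}
For $1<p<\infty$, every $g\in W^{-1,p}$ can be written as $g=\Curl H$ with $\|H\|_p\le C\|g\|_{W^{-1,p}}$. We use this fact repeatedly, together with the following known results.

\begin{proposition}\label{p:korn}
\begin{itemize}
\item[$(i)$] If $B$ is a ball, $1<p<\infty$, and $F\in L^p(B)$, there is a skew-symmetric matrix $S$ with $\|F-S\|_p\le C(\|F^\sym\|_p+\|\Curl F\|_{W^{-1,p}(B)})$.
\item[$(ii)$] If $F\in L^1_\loc(\Omega)$, $F^\sym\in L^2(\Omega)$, and $\Curl F\in\mathcal M(\Omega)$, then $F\in L^2(\Omega)$.
\item[$(iii)$] If $v\in W^{1,1}(\Omega;\R^2)$ and $\dist(\nabla v,SO(2))\le h_1+h_2$ with $h_1\in L^2(\Omega)$ and $h_2\in L^{3/2}(\Omega)$, there is $R\in SO(2)$ such that $|\nabla v-R|\le g_1+g_2$, with $\|g_1\|_2\le C\|h_1\|_2$ and $\|g_2\|_{3/2}\le C\|h_2\|_{3/2}$.
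\end{itemize}
\end{proposition}

Part $(i)$ is Korn's inequality for the gradient $F-H$. In $(ii)$ we have $\Curl F\in W^{-1,p}(\Omega)$ for $1<p<2$, so the same argument gives $F\in L^p(\Omega)$; the conclusion is then~\cite[Theorem~11]{GLP}, see also~\cite{CG}. Part $(iii)$ is a case of~\cite[Theorem~1.1]{CDM}.

\section{Main Problem}\label{s:main}

\subsection{The model}
Let $\SS\coloneqq{\rm span}_{\mathbb Z}\{b_1,b_2\}$ for two linearly independent unit vectors, and let $c_0>0$ be the least norm of a nonzero element of $\SS$. We denote by $\X$ the set of all finite sums $\sum_i\xi_i\delta_{x_i}$ with $\xi_i\in\SS$ and $x_i\in\R^2$. The elasticity tensor $\C$ is self-adjoint, satisfies $\C F=\C F^\sym=(\C F)^\sym$, and is positive definite on symmetric matrices.

For $\xi\in\R^2$, let $\eta_\xi(r\cos\theta,r\sin\theta)=r^{-1}\Gamma_\xi(\theta)$ be the strain of a straight dislocation. It is smooth away from the origin, is linear in $\xi$, and solves $\Curl\eta_\xi=\xi\delta_0$, $\Div\C\eta_\xi=0$ in $\R^2$. Set
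\[
\psi(\xi)\coloneqq\frac12\int_0^{2\pi}\C\Gamma_\xi:\Gamma_\xi\de\theta,\qquad
\varphi_\SS(\xi)\coloneqq\min\Big\{\sum_km_k\psi(\xi_k):\sum_km_k\xi_k=\xi,\ m_k\ge0,\ \xi_k\in\SS\Big\}.
\]
Then $\psi$ is a positive definite quadratic form, and $\varphi_\SS$ is convex and positively $1$-homogeneous, with $\varphi_\SS(\xi)\ge c|\xi|$; see~\cite{GLP} and~\cite[Sections~3 and~4]{ACFS}. We abbreviate $\int_\Omega\varphi_\SS(\mu)\coloneqq\int_\Omega\varphi_\SS({\rm d}\mu/{\rm d}|\mu|)\de|\mu|$.

Fix sequences $\alpha_j\in(0,\frac12)$, $\rho_j\in(0,\infty]$, $\delta_j\ge0$, and $N_j>0$, and let $Q_j$, $\lambda_j$, $\Lambda_j$ correspond to $(\alpha_j,\rho_j)$. We always assume
\begin{equation}\label{eq:ass}
\alpha_j\to0,\qquad\delta_j\to0,\qquad N_j\to\infty,\qquad\sqrt{N_j/\Lambda_j}\to\tau\in[0,\infty).
\end{equation}
The regime is \emph{critical} if $\tau>0$ and \emph{subcritical} if $\tau=0$. Condition~\eqref{H} refers to these sequences, with $\delta_j^{-2\alpha_j}=\infty$ if $\delta_j=0$. The admissible measures are
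\[
\X_j\coloneqq\{\mu\in\X:\ d>\delta_j\text{ on }\supp\mu\}.
\]
For $\mu\in\X_j$ and $\beta\in L^2(\Omega;\R^{2\times2})$ with $\Curl\beta=Q_j*\mu$ in $\Omega$, the \emph{linear energy} is
\[
\F_j(\mu,\beta)\coloneqq\frac1{N_j\Lambda_j}\int_\Omega\frac12\C\beta:\beta\de x,
\]
and $\F_j\coloneqq\infty$ otherwise.

\begin{remark}[Comparison with~\cite{ACFS}]
Here $\beta$ is the regularized strain, as in~\cite[Remark~3.7]{ACFS}. In the original formulation the variable is a field $\beta^0$ with $\Curl\beta^0=\mu$ in the $\rho_j$-neighborhood of $\Omega$, and $\beta=Q_j*\beta^0$. If its energy is finite, this $\beta$ is admissible by Proposition~\ref{p:korn}$(ii)$. Conversely, our recovery sequences have this form. Hence Theorem~\ref{t:lin} holds in both formulations. If $\alpha_j\log\rho_j\to0$, then $2\alpha_j\Lambda_j\to1$, and we recover the scalings of~\cite[Theorems~3.4 and~3.5]{ACFS}.
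\end{remark}

For the nonlinear model, let $W\colon\R^{2\times2}\to[0,\infty)$ be continuous, of class $C^2$ near $I$, and such that
\[
W(RF)=W(F)\ \text{ for }R\in SO(2),\qquad c\dist^2(F,SO(2))\le W(F)\le C\dist^2(F,SO(2)).
\]
In this case $\C\coloneqq D^2W(I)$. Let $\eps_j>0$ be the lattice spacing. For $\mu\in\X_j$ and $\beta\in L^2(\Omega;\R^{2\times2})$ with $\Curl\beta=\eps_jQ_j*\mu$ in $\Omega$, the \emph{nonlinear energy} is
\[
\mathcal G_j(\mu,\beta)\coloneqq\frac1{\eps_j^2N_j\Lambda_j}\int_\Omega W(\beta)\de x,
\]
and $\mathcal G_j\coloneqq\infty$ otherwise. We assume that the scales below $\eps_j$ carry a negligible part of the self-energy:
\begin{equation}\label{eq:eps}
\lambda_j(\eps_j)/\Lambda_j\to0 .
\end{equation}
If $\alpha_j\log\bar\rho_j$ is bounded, this means $\eps_j^{\alpha_j}\to0$. If $\alpha_j\log\rho_j\to-\infty$, it allows $\eps_j=\rho_j$, and then $\Lambda_j\sim|\log\eps_j|$.

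\subsection{Main results}
For $\mu\in\mathcal M(\Omega)$ and $\beta\in L^2(\Omega;\R^{2\times2})$, the limit energy is
\[
\F_\SS(\mu,\beta)\coloneqq
\begin{cases}
\displaystyle\frac12\int_\Omega\C\beta:\beta\de x+\int_\Omega\varphi_\SS(\mu)&\text{if }\Curl\beta=\tau\mu,\\
\infty&\text{otherwise.}
\end{cases}
\]

\begin{theorem}[Linear energy]\label{t:lin}
Assume~\eqref{eq:ass} and~\eqref{H}.
\begin{itemize}
\item[$(i)$] {\bf Compactness}. If $\sup_j\F_j(\mu_j,\beta_j)<\infty$, there are a subsequence, skew-symmetric matrices $S_j$, and $(\mu,\beta)\in\mathcal M(\Omega)\times L^2(\Omega)$ with $\Curl\beta=\tau\mu$ such that, for all $p\in(1,2)$,
\begin{align}
\mu_j/N_j\to\mu&\quad\text{in }W^{-1,p}_\loc(\Omega),\label{eq:cmu}\\
(\beta_j-S_j)/\sqrt{N_j\Lambda_j}\rightharpoonup\beta&\quad\text{in }L^p_\loc(\Omega).\label{eq:cbeta}
\end{align}
The symmetric parts in~\eqref{eq:cbeta} converge weakly in $L^2(\Omega)$.
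\item[$(ii)$] {\bf $\Gamma$-liminf inequality}. If~\eqref{eq:cmu}--\eqref{eq:cbeta} hold in the sense of distributions for some skew-symmetric $S_j$, then $\liminf_j\F_j(\mu_j,\beta_j)\ge\F_\SS(\mu,\beta)$.
\item[$(iii)$] {\bf $\Gamma$-limsup inequality}. If $\F_\SS(\mu,\beta)<\infty$, there are $(\mu_j,\beta_j)$ with $\mu_j/N_j\xrightharpoonup{*}\mu$ in $\mathcal M(\Omega)$, $\beta_j/\sqrt{N_j\Lambda_j}\rightharpoonup\beta$ in $L^2(\Omega)$, and $\limsup_j\F_j(\mu_j,\beta_j)\le\F_\SS(\mu,\beta)$.
\end{itemize}
\end{theorem}

In the nonlinear case the limit also depends on a rotation, as in~\cite{MSZ}: we set $\mathcal G(\mu,\beta,R)\coloneqq\F_{R^T\SS}(R^T\mu,\beta)$.

\begin{theorem}[Nonlinear energy]\label{t:nl}
Assume~\eqref{eq:ass}, \eqref{eq:eps}, and~\eqref{H}.
\begin{itemize}
\item[$(i)$] {\bf Compactness}. If $\sup_j\mathcal G_j(\mu_j,\beta_j)<\infty$, there are a subsequence, rotations $R_j$, and a triple with $\mathcal G(\mu,\beta,R)<\infty$ such that, for all $p\in(1,2)$, we have~\eqref{eq:cmu} and
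\begin{equation}\label{eq:cnl}
R_j\to R,\qquad\frac{R_j^T\beta_j-I}{\eps_j\sqrt{N_j\Lambda_j}}\rightharpoonup\beta\quad\text{in }L^p_\loc(\Omega).
\end{equation}
\item[$(ii)$] {\bf $\Gamma$-liminf inequality}. If~\eqref{eq:cmu} and~\eqref{eq:cnl} hold in the sense of distributions for some rotations $R_j$, then $\liminf_j\mathcal G_j(\mu_j,\beta_j)\ge\mathcal G(\mu,\beta,R)$.
\item[$(iii)$] {\bf $\Gamma$-limsup inequality}. If $\mathcal G(\mu,\beta,R)<\infty$, there are $(\mu_j,\beta_j)$ such that $\mu_j/N_j\xrightharpoonup{*}\mu$ in $\mathcal M(\Omega)$, \eqref{eq:cnl} holds weakly in $L^2(\Omega)$ with $R_j=R$, and $\limsup_j\mathcal G_j(\mu_j,\beta_j)\le\mathcal G(\mu,\beta,R)$.
\end{itemize}
\end{theorem}

\begin{theorem}[Optimality]\label{t:opt}
Assume~\eqref{eq:ass}.
\begin{itemize}
\item[$(i)$] Suppose that $\tau>0$ and that~\eqref{H} fails. Along a subsequence there are $(\mu_j,\beta_j)$, with $\F_j(\mu_j,\beta_j)$ and $\mathcal G_j(\mu_j,I+\eps_j\beta_j)$ bounded, such that
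\[
\mu_j\to0\ \text{ in }\mathcal D'(\Omega),\qquad\beta_j/\sqrt{N_j\Lambda_j}\rightharpoonup\beta\ \text{ in }L^2(\Omega),\qquad\Curl\beta\ne0 .
\]
In particular, the $\Gamma$-liminf inequalities of Theorems~\ref{t:lin} and~\ref{t:nl} fail.
\item[$(ii)$] For every ball $B\Subset\Omega$ and every sequence $A_j\to\infty$ there are $(\mu_j,\beta_j)$ such that $\F_j(\mu_j,\beta_j)\to0$ and, for large $j$, both $|\mu_j|(B)\ge A_j$ and $\|\beta_j-S\|_{L^2(B)}\ge A_j$ for all skew-symmetric $S$. In particular, \eqref{eq:cmu} cannot be improved to weak* convergence, nor~\eqref{eq:cbeta} to $p=2$.
\end{itemize}
\end{theorem}

\section{Counting dislocations at a given scale}\label{s:count}

In this section $\alpha$ and $\rho$ are fixed. The constants do not depend on them, and depend on $\SS$ only through $c_0$, so the results also apply to rotated lattices. We state the estimates in Section~\ref{ss:stat} and prove them afterwards.

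\subsection{A concave cost}\label{ss:stat}

\begin{definition}
A \emph{representation} of $\mu\in\X$ is a way of writing it as a finite sum of atoms and dipoles,
\[
\mu=\sum_i\xi_i\delta_{x_i}+\sum_k\xi_k'(\delta_{y_k}-\delta_{z_k}),\qquad\xi_i,\xi_k'\in\SS\setminus\{0\},\quad y_k\ne z_k .
\]
Its \emph{cost at scale} $s>0$ is
\[
\sum_i|\xi_i|^{1/2}+\sum_k\Big(\frac{|\xi_k'|\,|y_k-z_k|}s\Big)^{1/2}.
\]
We denote by $[\mu]_s$ the infimum of the cost, and by $V_s(\mu)$ its minimum over the representations whose points all lie in $\supp\mu$.
\end{definition}

The minimum exists because $\supp\mu$ is finite and $\SS$ is discrete. The function $s\mapsto V_s(\mu)$ is nonincreasing, and it is bounded by the cost of the representation without dipoles. Since $\sum a_i\le(\sum a_i^{1/2})^2$ for $a_i\ge0$,
\begin{equation}\label{eq:flat}
|\langle\mu,\Phi\rangle|\le[\mu]_s^2\,|\Phi|_s\le V_s(\mu)^2\,|\Phi|_s .
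\end{equation}
The first lemma bounds the distance to a separated configuration by the decrement of $V_s$.

\begin{lemma}\label{l:sep}
Let $\mu\in\X$, $s>0$, $L\ge1$, and $D\coloneqq V_s(\mu)-V_{16Ls}(\mu)$. There is $\nu=\sum_a\xi_a\delta_{x_a}$, with $\xi_a\in\SS\setminus\{0\}$, $x_a\in\supp\mu$, and $|x_a-x_b|\ge Ls$ for $a\ne b$, such that
\[
[\mu-\nu]_s\le4D,\qquad V_s(\mu)\le\sum_a|\xi_a|^{1/2}+4D .
\]
\end{lemma}

In the next two propositions, $\mu\in\X$ is supported in $\Omega$ and $F\in L^2(\Omega)$ satisfies $\Curl F=Q*\mu$ in $\Omega$. We split $F^\sym=e+f$ into two symmetric fields in $L^2(\Omega)$. The field $f$ is an error, needed only for the nonlinear model, and we measure it by
\[
\vartheta_s(f)\coloneqq\omega(s)^{-1}\min\{s\|f\|_\infty,\ s^{-1}\|f\|_1\}.
\]

\begin{proposition}[Estimate up to the boundary]\label{p:bdry}
There are $c,C>0$ with the following property. If $\alpha\le c$, $0<s_0\le s\le c\bar\rho$, and $\vartheta_t(f)\le c\alpha$ for all $t\in[s_0,s]$, then
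\[
V_s(\mu)\le2(s_0/s)^{c\sqrt\alpha}\,V_{s_0}(\mu)+C\alpha^{-2}s^{-2\alpha}\|e\|_2^2 .
\]
\end{proposition}

For the sharp interior estimate we decompose the energy into scales. Fix a real radial function $\phi\in\Delta^3C_c^\infty(B_1)$ whose Fourier transform $\hat\phi(k)=\int\phi(x)\e^{-ik\cdot x}\de x$, seen as a function of $|k|$, satisfies $\int_0^\infty\hat\phi(t)^2\,{\rm d}t/t=1$. Let $\phi_s\coloneqq s^{-2}\phi(\cdot/s)$. By Plancherel's theorem,
\begin{equation}\label{eq:LP}
\frac12\int_\Omega\C e:e\de x=\int_0^\infty E(s)\frac{{\rm d}s}s,\qquad\text{where}\quad E(s)\coloneqq\frac12\int_{\R^2}\C(e*\phi_s):(e*\phi_s)\de x .
\end{equation}
Let $\mathcal K(x,s)$ be the set of $K\in C^1(\R^2;\R^2)$ with $|K(y)|+s|\nabla K(y)|\le(1+|y-x|/s)^{-6}$ for all $y$.

\begin{proposition}[Interior estimate]\label{p:int}
For every $\kappa\in(0,\frac12)$ there are $L\ge1$ and $c,C>0$ with the following property. Let $\alpha\le c$, $\mu'\in\X$, and $D(s)\coloneqq V_s(\mu')-V_{16Ls}(\mu')$. Call $s>0$ \emph{regular} if $\vartheta_s(f)\le c$ and, for all $x\in\supp\mu'$,
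\[
d(x)\ge Ls,\qquad|\langle\mu-\mu',K\rangle|\le c\quad\text{for all }K\in\mathcal K(x,s).
\]
\begin{itemize}
\item[$(i)$] If $s$ is regular, the measure $\nu$ given by Lemma~\ref{l:sep} for $\mu'$ satisfies
\[
\sum_a|\xi_a|\le C\Big(\frac{E(s)}{\omega(s)^2}+D(s)^2\Big),\qquad(1-\kappa)\sum_a\psi(\xi_a)\le\frac{E(s)}{\omega(s)^2}+CD(s)^4 .
\]
\item[$(ii)$] If $T>0$ and all $s\in[s_0,s_0\e^{2T}]$ are regular, then
\[
\int_{s_0\e^{2T}}^\infty D(s)\frac{{\rm d}s}s\le\frac CT\Big(\frac{\|e\|_2^2}{\omega(s_0)^2}+\e^{-cT}V_{s_0}(\mu')\Big).
\]
\end{itemize}
\end{proposition}

Finally, a bound on $V_s$ at all scales controls the error made by mollifying.

\begin{lemma}\label{l:moll}
Let $p\in(1,2)$, $\theta\coloneqq\frac2p-1$, and $\alpha\le\theta/32$. Suppose that $\mu\in\X$ is supported in $\Omega$ and that $V_s(\mu)\le As^{-8\alpha}$ for all $s\le1$. Then, for $t\le1$ and $\mu^t\coloneqq\mu*\varrho_t$,
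\begin{gather*}
\|\mu-\mu^t\|_{W^{-1,p}(\Omega)}+\|Q*(\mu-\mu^t)\|_{W^{-1,p}(\Omega)}\le C_pA^2t^{\theta/2},\\
\|Q*\mu^t\|_{H^{-1}(\Omega)}\le C\alpha^{-1}A^2t^{-18\alpha}.
\end{gather*}
\end{lemma}

\subsection{Proofs of Lemmas~\ref{l:sep} and~\ref{l:moll}}

\begin{proof}[Proof of Lemma~\ref{l:sep}]
Take a representation attaining $V_s(\mu)$. Choose an atom with largest $|\xi_i|$ and call it a \emph{leader}. Call the other atoms at distance less than $Ls$ from it its \emph{followers}. Remove this group and repeat until no atom is left. Let $\nu$ be the sum of the leaders, which are $Ls$-separated. Let $P$ be the cost of the followers and $P'$ that of the dipoles. Then
\[
V_s(\mu)=\sum_a|\xi_a|^{1/2}+P+P',\qquad[\mu-\nu]_s\le P+P'.
\]
It remains to show that $P+P'\le4D$. If $i$ runs over the followers of $a$, then $|\xi_i|\le|\xi_a|$, and by concavity
\[
\Big|\xi_a+\sum_i\xi_i\Big|^{1/2}\le|\xi_a|^{1/2}+\frac{\sum_i|\xi_i|}{2|\xi_a|^{1/2}}\le|\xi_a|^{1/2}+\frac12\sum_i|\xi_i|^{1/2}.
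\]
Replace each group by the atom $(\xi_a+\sum_i\xi_i)\delta_{x_a}$ and the dipoles $\xi_i(\delta_{x_i}-\delta_{x_a})$, omitting vanishing terms. At scale $16Ls$ the new dipoles cost at most $P/4$ and the old ones at most $P'/4$. Hence $V_{16Ls}(\mu)\le\sum_a|\xi_a|^{1/2}+\frac34P+\frac14P'$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:moll}]
We may truncate $Q$ outside a ball of radius ${\rm diam}\,\Omega+1$. Then $\|Q\|_1\le C$ by Lemma~\ref{l:Q}$(i)$. Let $\Phi\in C_c^\infty(\Omega;\R^2)$, and let $\Psi$ be either $\Phi$ or $Q*\Phi$. By Morrey's inequality, the $\theta$-H\"older seminorm of $\Psi$ is at most $C_p\|\nabla\Phi\|_{p'}$. With $t_k\coloneqq2^{-k}t$, write
\[
\Psi-\Psi*\varrho_t=\sum_{k\ge0}\Psi_k,\qquad\Psi_k\coloneqq\Psi*(\varrho_{t_{k+1}}-\varrho_{t_k}),\qquad|\Psi_k|_{t_k}\le C_pt_k^\theta\|\nabla\Phi\|_{p'} .
\]
By~\eqref{eq:flat}, $|\langle\mu,\Psi_k\rangle|\le C_pA^2t_k^{\theta-16\alpha}\|\nabla\Phi\|_{p'}$, and summing gives the first estimate. The second follows from~\eqref{eq:flat} and
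\[
|Q*\Phi*\varrho_t|_t\le Ct^{-2\alpha}\|\Phi\|_{1/\alpha}\le C\alpha^{-1}t^{-2\alpha}\|\nabla\Phi\|_2 ,
\]
where we used that the norm of the embedding $H^1_0(\Omega)\subset L^r(\Omega)$ is at most $Cr$.
\end{proof}

\subsection{Testing with Airy functions}
Both propositions rest on the following computation. Let $\mu'\in\X$, and let $\nu$ and $D$ be given by Lemma~\ref{l:sep} for $\mu'$, $s$, and $L$. Fix $g^1,\dots,g^m\in\Delta^3C_c^\infty(\R^2)$ and points $z_a$ with $|z_a-x_a|\le s$. Assume that the functions $g^i_a\coloneqq s\,g^i((\cdot-z_a)/s)$ are supported in $\Omega\cap B_{Ls/2}(x_a)$. For a matrix field $h$ set
\[
T_a(h)\coloneqq\frac1{\omega(s)}\Big(\int h:\Ai g^i_a\de x\Big)_{i=1}^m\in\R^m ,
\]
and let $K_a(y)$ be the $m\times2$ matrix with rows $J\nabla(Q^s*g^i)((y-z_a)/s)$. By~\eqref{eq:airy} and a change of variables,
\begin{equation}\label{eq:test}
T_a(e)+T_a(f)=\int K_a\de\mu .
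\end{equation}

\begin{lemma}\label{l:test}
Let $\epsilon$ be an upper bound for $\vartheta_s(f)$ and for $|\langle\mu-\mu',K\rangle|$, where $K\in\mathcal K(x_a,s)$ and $a$ is arbitrary. Then $r_a\coloneqq K_a(x_a)\xi_a-T_a(e)$ satisfies
\begin{equation}\label{eq:r}
\|(r_a)\|_{\ell^q}\le C(\epsilon+\alpha L^{-6})\|(\xi_a)\|_{\ell^q}+CD^2\qquad\text{for }q\in\{\tfrac12,1,2\}.
\end{equation}
If moreover $|K_a(x_a)\xi|\ge m_0|\xi|$ for all $a$ and $\xi$, then
\begin{equation}\label{eq:quant}
\sum_a|\xi_a|^q\le Cm_0^{-2}\sum_a|T_a(e)|^2+Cm_0^{-q}\sum_a|r_a|^q\qquad\text{for }q\in\{\tfrac12,1\}.
\end{equation}
The constant $C$ depends only on $g^1,\dots,g^m$, $\overline w$, and $c_0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:test},
\[
r_a=T_a(f)-\int K_a\de(\mu-\mu')-\int K_a\de(\mu'-\nu)-\sum_{b\ne a}K_a(x_b)\xi_b .
\]
By Lemma~\ref{l:Q}$(iv)$, the rows of $K_a$ belong to $C\mathcal K(x_a,s)$. Also $\|\Ai g_a^i\|_1\le Cs$ and $\|\Ai g_a^i\|_\infty\le C/s$. Hence the first two terms are bounded by $C\epsilon\le C\epsilon|\xi_a|/c_0$.

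Since the points $x_a$ are $s$-separated, $\sum_a(1+|y-x_a|/s)^{-3}\le C$ for every $y$. Therefore
\[
\sum_a|K_a(y)|^{1/2}\le C,\qquad\sum_a|K_a(y)-K_a(z)|^{1/2}\le C\Big(\frac{|y-z|}s\Big)^{1/2}.
\]
The second bound follows from the gradient estimate if $|y-z|\le s$, and from the first bound otherwise. Applying these to any representation of $\mu'-\nu$, we get
\[
\sum_a\Big|\int K_a\de(\mu'-\nu)\Big|^{1/2}\le C[\mu'-\nu]_s\le CD .
\]
So the third term has $\ell^{1/2}$ norm, and thus $\ell^q$ norm, at most $CD^2$.

For $b\ne a$ the point $x_b$ is outside the support of $g^i_a$, so Lemma~\ref{l:Q}$(iv)$ gives $|K_a(x_b)|\le C\alpha(|x_a-x_b|/s)^{-6}$. The sums of $|K_a(x_b)|^{1/2}$ over $a\neq b$, with either index fixed, are thus at most $C\alpha^{1/2}L^{-3}$. Consequently the last term has $\ell^q$ norm at most $C\alpha L^{-6}\|(\xi_a)\|_{\ell^q}$, by subadditivity if $q\le1$ and by Schur's test if $q=2$. This proves~\eqref{eq:r}.

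For~\eqref{eq:quant}, note that $m_0|\xi_a|\le2\max\{|T_a(e)|,|r_a|\}$. When the maximum is $|T_a(e)|$, we use $|\xi_a|^q\le c_0^{q-2}|\xi_a|^2$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:bdry}}
Near the boundary there is no room for a test function centered at the dislocation. We test the tail of $Q$ in a nearby ball instead.

\begin{proof}[Proof of Proposition~\ref{p:bdry}]
Let $t\in[s_0,s]$, and apply Lemma~\ref{l:sep} to $\mu'=\mu$ at scale $t$, with $L\ge4$ to be chosen. By the interior cone condition, there is $r_0\in(0,\frac12)$ such that, if $t\le c$, we can find $z_a$ with $|z_a-x_a|=t$ and $B_{r_0t}(z_a)\subset\Omega$. Fix a radial $g_0\in C_c^\infty(B_{r_0})$ with $g_0\ge0$ and $\int g_0=1$. We take $g^i\coloneqq\Delta^3\partial_ig_0$ for $i=1,2$.

Since $t\le\rho/4$, Lemma~\ref{l:Q}$(i)$ shows that near the unit circle
\[
Q^t*\Delta^3g_0=\gamma_\alpha^{-1}(2-\alpha)^2(4-\alpha)^2(6-\alpha)^2\,h,\qquad h\coloneqq|\cdot|^{\alpha-8}*g_0 .
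\]
The function $h$ is radial. Differentiating under the integral sign, we find $h'(1)\le-c$ and $\Delta h>0$, so that $h''(1)=\Delta h-h'(1)\ge c$. These two numbers are the eigenvalues of $\nabla^2h$ on the unit circle. As $\gamma_\alpha^{-1}\ge c\alpha$, we obtain $|K_a(x_a)\xi|\ge c_1\alpha|\xi|$ with $c_1>0$ independent of $L$.

The test functions for different $a$ have disjoint supports, so $\sum_a|T_a(e)|^2\le Ct^{-2\alpha}\|e\|_2^2$. Lemma~\ref{l:test} with $q=\frac12$, $m_0=c_1\alpha$, and $\epsilon=c\alpha$ gives
\[
\sum_a|\xi_a|^{1/2}\le C\alpha^{-2}t^{-2\alpha}\|e\|_2^2+C\alpha^{-1/2}D+C(c+L^{-6})^{1/2}\sum_a|\xi_a|^{1/2}.
\]
We fix $L$ large and $c$ small, and absorb the last term. By Lemma~\ref{l:sep}, $V_t(\mu)$ is then bounded by a multiple of the first two terms. Since $D=V_t(\mu)-V_{16Lt}(\mu)$, this means
\[
V_{16Lt}(\mu)\le(1-c_2\sqrt\alpha)V_t(\mu)+C\alpha^{-3/2}t^{-2\alpha}\|e\|_2^2
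\]
for some $c_2>0$. We iterate this inequality over the scales $t=s(16L)^{-k}\ge s_0$, $k\ge1$. For small $\alpha$ we have $(1-c_2\sqrt\alpha)(16L)^{2\alpha}\le1-\frac12c_2\sqrt\alpha$, so the resulting geometric series contributes a factor $C\alpha^{-1/2}$. The monotonicity of $V_t(\mu)$ concludes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{p:int}}

\begin{proof}[Proof of Proposition~\ref{p:int}]
{\bf Step 1:} \emph{Choice of the test functions.} On symmetric fields in $L^2(\R^2)$ we use the scalar product $(\Sigma,\Sigma')_*\coloneqq\int\C^{-1}\Sigma:\Sigma'\de x$. The field $\Sigma_\xi\coloneqq\C(\eta_\xi*\phi)$ is symmetric and divergence-free. In polar coordinates, the Fourier transform maps $r^{-1}\e^{in\theta}$ to $2\pi(-i)^{|n|}r^{-1}\e^{in\theta}$, see~\cite[Chapter~IV]{SW}. By the theorems of Plancherel and Parseval and the normalization of $\phi$, it follows that $\|\Sigma_\xi\|_*^2=2\psi(\xi)$.

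The fields $\Ai u$ with $u\in C_c^\infty(\R^2)$ are dense in the symmetric divergence-free fields of $L^2(\R^2)$. Indeed, such a field is approximated by those whose Fourier transform is smooth and compactly supported away from $0$, and these are Airy stresses of Schwartz functions. As the $\Sigma_\xi$ form a two-dimensional space, there are $u^1,\dots,u^m\in C_c^\infty(\R^2)$ such that the $\Ai u^i$ are orthonormal and
\[
\sum_i(\Sigma_\xi,\Ai u^i)_*^2\ge2(1-\tfrac\kappa4)\psi(\xi)\qquad\text{for all }\xi\in\R^2 .
\]
Take $g^i\coloneqq\phi*u^i$ and $z_a\coloneqq x_a$, and fix $L$ such that all $u^i$ and $g^i$ are supported in $B_{L/2}$. By~\eqref{eq:airy}, $(\Sigma_\xi,\Ai u^i)_*=\xi\cdot J\nabla g^i(0)$. Thus, by Lemma~\ref{l:Q}$(iv)$, for small $\alpha$
\begin{equation}\label{eq:diag}
|K_a(x_a)\xi|^2\ge2(1-\tfrac\kappa2)\psi(\xi).
\end{equation}
With $u^i_a\coloneqq s\,u^i((\cdot-x_a)/s)$, the components of $\omega(s)T_a(e)$ are $(\C(e*\phi_s),\Ai u^i_a)_*$. The whole family $(\Ai u^i_a)_{i,a}$ is orthonormal, so Bessel's inequality gives
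\begin{equation}\label{eq:bessel}
\sum_a|T_a(e)|^2\le2E(s)/\omega(s)^2 .
\end{equation}

{\bf Step 2:} \emph{Proof of $(i)$.} We apply Lemma~\ref{l:test} with $\epsilon=c$. By~\eqref{eq:diag}, \eqref{eq:bessel}, and~\eqref{eq:r} with $q=2$,
\[
\Big(2(1-\tfrac\kappa2)\sum_a\psi(\xi_a)\Big)^{1/2}\le\frac{\sqrt{2E(s)}}{\omega(s)}+Cc\,\|(\xi_a)\|_{\ell^2}+CD(s)^2 .
\]
Since $\psi$ is positive definite, the middle term is absorbed for small $c$, and Young's inequality gives the second estimate. In the same way, \eqref{eq:quant} and~\eqref{eq:r} yield
\begin{equation}\label{eq:q}
\sum_a|\xi_a|^q\le C\big(E(s)\omega(s)^{-2}+D(s)^{2q}\big)\qquad\text{for }q\in\{\tfrac12,1\},
\end{equation}
which contains the first estimate.

{\bf Step 3:} \emph{Proof of $(ii)$.} Let $v(t)\coloneqq V_{s_0\e^t}(\mu')$, $I(t)\coloneqq\int_t^{2T}v$, and $H\coloneqq\omega(s_0)^{-2}\|e\|_2^2$. Since $v$ is nonincreasing and nonnegative, telescoping gives
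\begin{equation}\label{eq:tel}
\int_{s_0\e^t}^\infty D(s)\frac{{\rm d}s}s\le\log(16L)\,v(t).
\end{equation}
By Lemma~\ref{l:sep} and~\eqref{eq:q} with $q=\frac12$, at regular scales $V_s(\mu')\le C(E(s)\omega(s)^{-2}+D(s))$. Integrating, and using~\eqref{eq:LP} and~\eqref{eq:tel}, we find
\[
I(t)\le C_1H+C_1v(t)=C_1H-C_1I'(t)\qquad\text{for a.e.\ }t\in[0,2T],
\]
and also $I(0)\le C_1H+C_1v(0)$. By Gronwall's lemma, $Tv(2T)\le I(T)\le C(H+\e^{-T/C_1}v(0))$. We conclude by~\eqref{eq:tel} with $t=2T$.
\end{proof}

\section{The linear model}\label{s:lin}

From now on we omit the index $j$ from $\alpha,\rho,\delta,\eps,N,\Lambda,Q,\omega,\lambda,\sigma_\kappa$. Landau symbols refer to $j\to\infty$, and $j$ is assumed large. Recall that $\Lambda\to\infty$, $N\le C\Lambda$, $\alpha^{-1}\le2\Lambda$, and $\bar\rho\ge\e^{-\Lambda}$. In the proofs of compactness and of the lower bound we may pass to subsequences. Hence we may assume one of the following:
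\begin{itemize}
\item[(H1)] $\rho\to0$;
\item[(H2)] $\inf_j\rho_j>0$ and $\delta^{-2\alpha}=o(\Lambda)$. In this case $\alpha\Lambda\to\frac12$.
\end{itemize}

\subsection{Compactness and lower bound}
With Section~\ref{s:nl} in mind, we work with a slightly more general class of sequences.

\begin{definition}\label{d:al}
Let $R_j\to R$ in $SO(2)$, $R_j\mu_j\in\X_j$, and $F_j\in L^2(\Omega)$ with $\Curl F_j=Q*\mu_j$ in $\Omega$. The sequence is \emph{almost linear} if there is a splitting $F_j^\sym=e_j+f_j$ and the following hold.
\begin{itemize}
\item[(P1)] $\|e_j\|_2^2\le CN\Lambda$ and $\|f_j\|_p\to0$ for all $p<2$. For each $\kappa\in(0,1)$, $\|f_j\|_1\le\sigma_\kappa$ for large $j$.
\item[(P2)] $V_s(\mu_j)\le C\Lambda^4(\bar\rho s)^{-8\alpha}$ for all $s\le1$.
\item[(P3)] In case (H2), there are $s_j\in\{\delta\e^{-\Lambda},\delta\e^{-4\Lambda}\}$ and a possibly different splitting $F_j^\sym=e_j'+f_j'$ such that $\|e_j'\|_2^2\le CN\Lambda$ and $\vartheta_s(f_j')\to0$ uniformly for $s\in[s_j\e^{-\Lambda},s_j]$.
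\end{itemize}
\end{definition}

Fix $\zeta_0\in C_c^\infty(\Omega)$ with $\int\zeta_0=1$.

\begin{proposition}\label{p:low}
Let $(\mu_j,F_j)$ be almost linear, and let $S_j$ be the skew-symmetric part of $\int\zeta_0F_j\de x$. Along a subsequence, \eqref{eq:cmu}--\eqref{eq:cbeta} hold with $F_j$ in place of $\beta_j$, for some $(\mu,\beta)\in\mathcal M(\Omega)\times L^2(\Omega)$ with $\Curl\beta=\tau\mu$. Moreover, $e_j/\sqrt{N\Lambda}\rightharpoonup\beta^\sym$ in $L^2(\Omega)$ and
\[
\liminf_{j\to\infty}\frac1{N\Lambda}\int_\Omega\frac12\C e_j:e_j\de x\ge\F_{R^T\SS}(\mu,\beta).
\]
\end{proposition}

The proof rests on two lemmas about almost linear sequences. The first replaces $\mu_j$, in the interior, by a separated configuration whose self-energy is paid for by the small scales. Let $E_j$ be defined by~\eqref{eq:LP} with $e=e_j$.

\begin{lemma}\label{l:struct}
Let $\kappa\in(0,\frac1{10}]$, $t_j\coloneqq\e^{-\kappa\Lambda}$, and $U\Subset\Omega$. There are measures $\nu_j=\sum_a\xi_a\delta_{x_a}$ with $\xi_a\in R_j^T\SS$ such that
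\begin{gather}
\frac{1-6\kappa}N\sum_a\psi(\xi_a)\le\frac1{N\Lambda}\int_0^{t_j}E_j(s)\frac{{\rm d}s}s+o(1),\label{eq:s1}\\
|\langle\mu_j-\nu_j,\Phi\rangle|\le o(N)\,|\Phi|_{t_j}\quad\text{uniformly for Lipschitz }\Phi\text{ supported in }U.\label{eq:s2}
\end{gather}
\end{lemma}

\begin{proof}
The constants may depend on $\kappa$ and $U$.

{\bf Step 1:} \emph{Localization.} By (P2) and~\eqref{eq:scales}, $M\coloneqq1+V_{\sigma_\kappa}(\mu_j)=\e^{o(\Lambda)}$. Take a representation attaining $V_{\sigma_\kappa}(\mu_j)$. It has at most $CM$ atoms, of total mass at most $M^2$. The sum $\pi_j$ of its dipoles satisfies $|\langle\pi_j,\Phi\rangle|\le M^2\sigma_\kappa\|\nabla\Phi\|_\infty$.

Let $d_0>0$ be such that $d>d_0$ on $U$. Some interval of length $c/M$ in $(d_0/2,d_0)$ contains none of the values of $d$ at the atoms. Let $\mu_j'$ and $\mu_j''$ be the sums of the atoms at which $d$ is, respectively, above and below this interval. Then $\mu_j=\mu_j'+\mu_j''+\pi_j$. The measure $\mu_j''$ vanishes in $U$, its support has distance at least $c/M$ from that of $\mu_j'$, and $V_s(\mu_j')\le M$ for all $s$.

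{\bf Step 2:} \emph{Regular scales.} Since $\lambda(t_j)\ge(1-\kappa)\Lambda$, we have $\sigma_{3\kappa}\le t_j$. Let $s\in[\sigma_{2\kappa},t_j]$, $x\in\supp\mu_j'$, and $K\in\mathcal K(x,s)$. By~\eqref{eq:scales}, $\sigma_\kappa/s\le\e^{-\kappa\Lambda}$. Hence, using (P1),
\[
|\langle\mu_j-\mu_j',K\rangle|\le M^2\e^{-\kappa\Lambda}+CM^2(Mt_j)^6\to0,\qquad\vartheta_s(f_j)\le C\e^{-\kappa\Lambda}\to0 .
\]
Also $d(x)>d_0/2\ge Ls$. So all these scales are regular in the sense of Proposition~\ref{p:int}. We apply part $(ii)$ of that proposition with $s_0=\sigma_{2\kappa}$ and $T=\kappa\Lambda/2$. As $s_0\e^{2T}\le\sigma_{3\kappa}$, we obtain
\[
\int_{\sigma_{3\kappa}}^\infty D(s)\frac{{\rm d}s}s\le\frac C\Lambda\big(N\Lambda+\e^{-c\Lambda}M\big)\le CN .
\]

{\bf Step 3:} \emph{Choice of a scale.} Let $\mathcal S$ be the set of $s\in[\sigma_{3\kappa},t_j]$ with $D(s)\le N^{1/5}$. By Chebyshev's inequality,
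\[
\int_{\mathcal S}\omega(s)^2\frac{{\rm d}s}s\ge(1-4\kappa)\Lambda-CN^{4/5}\ge(1-5\kappa)\Lambda .
\]
So there is $s\in\mathcal S$ with
\[
\frac{E_j(s)}{\omega(s)^2}\le\frac1{(1-5\kappa)\Lambda}\int_0^{t_j}E_j(t)\frac{{\rm d}t}t .
\]
Let $\nu_j$ be given by Lemma~\ref{l:sep} for $\mu_j'$ at this scale. As $D(s)^4=o(N)$, Proposition~\ref{p:int}$(i)$ gives~\eqref{eq:s1}. If $\Phi$ is supported in $U$, then by~\eqref{eq:flat}
\[
|\langle\mu_j-\nu_j,\Phi\rangle|\le|\langle\pi_j,\Phi\rangle|+[\mu_j'-\nu_j]_s^2|\Phi|_s\le\big(M^2\e^{-\kappa\Lambda}+16N^{2/5}\big)|\Phi|_{t_j},
\]
which is~\eqref{eq:s2}.
\end{proof}

The second lemma controls the dislocations near the boundary when the horizon does not vanish.

\begin{lemma}\label{l:mass}
In case {\rm (H2)} we have $|\langle\mu_j,\Phi\rangle|\le o(N/\alpha)\,|\Phi|_{\e^{-\Lambda}}$, uniformly for Lipschitz $\Phi$ on $\R^2$.
\end{lemma}

\begin{proof}
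We apply Proposition~\ref{p:int} with $\kappa=\frac14$, $\mu'=\mu_j$, and the splitting in (P3), whose energy at scale $s$ we denote by $E_j'(s)$. Let $s_0\coloneqq s_j\e^{-\Lambda}$. All scales in $[s_0,s_j]$ are regular, because $d>\delta\ge Ls_j$ on $\supp\mu_j$. By (H2) and (P2),
\[
\omega(s_0)^{-2}\|e_j'\|_2^2\le C\delta^{-2\alpha}N\Lambda=o(N\Lambda^2),\qquad V_{s_0}(\mu_j)\le\Lambda^C .
\]
Part $(ii)$ with $T=\Lambda/4$ and~\eqref{eq:LP} give
\[
\int_{s_j\e^{-\Lambda/2}}^{s_j}\Big(D(s)+\frac{E_j'(s)}{\Lambda\,\omega(s)^2}\Big)\frac{{\rm d}s}s=o(N\Lambda).
\]
Hence there is $s\in[s_0,s_j]$ with $D(s)=o(N)$ and $E_j'(s)\omega(s)^{-2}=o(N\Lambda)$. At this scale, part $(i)$ and Lemma~\ref{l:sep} yield $\sum_a|\xi_a|+[\mu_j-\nu]_s^2=o(N\Lambda)$, since $N\le C\Lambda$. The claim follows from~\eqref{eq:flat}, as $s\le\e^{-\Lambda}$ and $\Lambda\le C/\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:low}]
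{\bf Step 1:} \emph{The measures.} Let $t_j\coloneqq\e^{-\Lambda/10}$ and $\tilde\mu_j\coloneqq\mu_j*\varrho_{t_j}$. We use Lemma~\ref{l:struct} with $\kappa=\frac1{10}$. By~\eqref{eq:s1}, the total mass of $\nu_j$ is at most $C\sum_a\psi(\xi_a)\le CN$. Testing~\eqref{eq:s2} with $\Phi*\varrho_{t_j}$, where $\Phi$ is bounded and compactly supported in $U$, we see that $\tilde\mu_j/N$ is bounded in $L^1_\loc(\Omega)$. Along a subsequence it converges to a Radon measure $\mu$, locally weakly*, and thus strongly in $W^{-1,p}_\loc(\Omega)$ for $1<p<2$. By (P2), Lemma~\ref{l:moll} applies with $A=\e^{o(\Lambda)}$. Therefore
\begin{equation}\label{eq:rem}
\mu_j-\tilde\mu_j\to0\quad\text{and}\quad Q*(\mu_j-\tilde\mu_j)\to0\quad\text{in }W^{-1,p}(\Omega),
\end{equation}
and~\eqref{eq:cmu} follows.

{\bf Step 2:} \emph{The strains.} Let $U\Subset\Omega$, and let $\zeta\in C_c^\infty(\Omega)$ equal $1$ near $\overline U$. By Lemma~\ref{l:Q}$(i)$--$(ii)$, the sequence $Q*(\zeta\tilde\mu_j)/N$ is bounded in $L^1(U)$ and converges to $\mu$ in $\mathcal D'(U)$. In case (H1), the function $Q*((1-\zeta)\tilde\mu_j)$ vanishes in $U$. In case (H2), it is bounded in $U$ by $C\alpha\|\tilde\mu_j\|_1$, which is $o(N)$ by Lemma~\ref{l:mass}. Together with~\eqref{eq:rem}, this shows that
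\[
\Curl F_j/\sqrt{N\Lambda}=\sqrt{N/\Lambda}\;Q*\mu_j/N\to\tau\mu\quad\text{in }W^{-1,p}_\loc(\Omega).
\]
By (P1), $F_j^\sym/\sqrt{N\Lambda}$ is bounded in $L^p(\Omega)$. We apply Proposition~\ref{p:korn}$(i)$ on balls compactly contained in $\Omega$, and compare the skew-symmetric matrices on overlapping balls. Since $\Omega$ is connected, $(F_j-S_j)/\sqrt{N\Lambda}$ is bounded in $L^p_\loc(\Omega)$ for all $p<2$. A subsequence converges weakly to some $\beta$, with $\Curl\beta=\tau\mu$. By (P1), $e_j/\sqrt{N\Lambda}\rightharpoonup\beta^\sym$ in $L^2(\Omega)$.

{\bf Step 3:} \emph{The energy.} Let $\varphi\coloneqq\varphi_{R^T\SS}$, and let $\Phi\in C_c^\infty(\Omega;\R^2)$ satisfy $\Phi(x)\cdot\xi\le\varphi(\xi)$ for all $x$ and $\xi$. Fix $\kappa\in(0,\frac1{10}]$, now put $t_j\coloneqq\e^{-\kappa\Lambda}$, and apply Lemma~\ref{l:struct} with $U\supset\supp\Phi$. Since $\varphi\le\psi$ on $R^T\SS$ and $R_j\to R$, we have $\Phi(x_a)\cdot\xi_a\le(1+o(1))\psi(\xi_a)$ uniformly in $a$. By~\eqref{eq:s1}--\eqref{eq:s2},
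\[
\liminf_{j\to\infty}\frac1{N\Lambda}\int_0^{t_j}E_j(s)\frac{{\rm d}s}s\ge(1-6\kappa)\langle\mu,\Phi\rangle .
\]
For each fixed $s$ we have $e_j*\phi_s/\sqrt{N\Lambda}\rightharpoonup\beta^\sym*\phi_s$ in $L^2(\R^2)$. As $t_j\to0$, lower semicontinuity, Fatou's lemma, and~\eqref{eq:LP} give
\[
\liminf_{j\to\infty}\frac1{N\Lambda}\int_{t_j}^\infty E_j(s)\frac{{\rm d}s}s\ge\frac12\int_\Omega\C\beta:\beta\de x .
\]
We add the two inequalities, let $\kappa\to0$, and take the supremum over $\Phi$. By convex duality, the supremum of $\langle\mu,\Phi\rangle$ is $\int_\Omega\varphi(\mu)$. This proves the lower bound. In particular $\mu\in\mathcal M(\Omega)$, and then $\beta\in L^2(\Omega)$ by Proposition~\ref{p:korn}$(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lin}$(i)$--$(ii)$]
Let $\F_j(\mu_j,\beta_j)\le C$. Take $R_j=I$, $F_j=\beta_j$, and $f_j=f_j'=0$, so that (P1) and (P3) are trivial. Letting $s_0\to0$ in Proposition~\ref{p:bdry}, we get $V_s(\mu_j)\le C\Lambda^4s^{-2\alpha}$ for $s\le c\bar\rho$. By monotonicity, (P2) follows. Hence Proposition~\ref{p:low} gives $(i)$.

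For $(ii)$, pass to a subsequence along which the liminf is a finite limit. The given limit $\beta$ and the one in Proposition~\ref{p:low} differ by a constant skew-symmetric matrix, which does not affect $\F_\SS$.
\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem~\ref{t:lin}$(iii)$]
For a measure $\mu$ we write $\eta*\mu\coloneqq\eta_{e_1}*\mu^1+\eta_{e_2}*\mu^2$, where $\mu^1,\mu^2$ are its components.

{\bf Step 1.} Suppose that $\mu$ has a constant density on each of finitely many disjoint squares compactly contained in $\Omega$, and vanishes elsewhere. Suppose also that $\beta=\tau\,\eta*\mu+\nabla v$ with $v\in C_c^\infty(\R^2;\R^2)$. In each square we take an optimal decomposition in the definition of $\varphi_\SS$, and distribute the corresponding Burgers vectors on a grid, as in~\cite[Lemma~14]{GLP}. This gives $\mu_j=\sum_i\xi_i\delta_{x_i}\in\X_j$ with $|\xi_i|\le C$, such that the balls $B_\ell(x_i)$ of radius $\ell\coloneqq cN^{-1/2}$ are disjoint and contained in the squares, and
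\[
\frac{\mu_j}N\xrightharpoonup{*}\mu,\qquad\frac1N\sum_i\psi(\xi_i)\to\int_\Omega\varphi_\SS(\mu).
\]
We define $\beta_j\coloneqq Q*(\eta*\mu_j+\sqrt{N\Lambda}\,\nabla v)$, so that $\Curl\beta_j=Q*\mu_j$. Write
\[
\beta_j=H_j+\sqrt{N\Lambda}\,P_j,\qquad H_j\coloneqq\sum_i\chi_{B_\ell(x_i)}\,(Q*\eta_{\xi_i})(\cdot-x_i).
\]
By Lemma~\ref{l:Q}$(iii)$ and polar coordinates,
\[
\frac12\int_\Omega\C H_j:H_j\de x\le\Lambda\sum_i(\psi(\xi_i)+C\alpha),\qquad\|H_j\|_2^2\le C\Lambda\sum_i|\xi_i|^2,\qquad\|H_j\|_1\le CN\ell .
\]
In particular, $H_j/\sqrt{N\Lambda}\rightharpoonup0$ in $L^2(\Omega)$.

Since the points are $\ell$-separated, for all $x$ and $r$ the sum of $|x-x_i|^{-1}$ over the indices with $\ell\le|x-x_i|\le r$ is at most $CNr$. By Lemma~\ref{l:Q}$(ii)$--$(iii)$, it follows that $P_j$ is bounded in $L^\infty(\Omega)$. As $Q*\eta_\xi\to\eta_\xi$ locally uniformly in $\R^2\setminus\{0\}$, it also follows that $P_j\to\beta$ pointwise, and hence in $L^2(\Omega)$. Thus $\beta_j/\sqrt{N\Lambda}\rightharpoonup\beta$, the mixed term in the energy tends to zero, and $\limsup_j\F_j(\mu_j,\beta_j)\le\F_\SS(\mu,\beta)$.

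{\bf Step 2.} Let $\F_\SS(\mu,\beta)<\infty$. Take $\zeta_n\in C_c^\infty(\Omega;[0,1])$ with $\zeta_n=1$ on $\{d\ge1/n\}$ and $|\nabla\zeta_n|\le Cn$. Since $\tau\mu=\Curl\beta$, Hardy's inequality gives
\[
\|\tau(1-\zeta_n)\mu\|_{H^{-1}(\Omega)}\le C\|\beta\|_{L^2(\{d<1/n\})}\to0 .
\]
We mollify $\zeta_n\mu$ and then average it over the squares of a fine grid. By Jensen's inequality, this produces measures $\mu^n$ as in Step~1 with
\[
\mu^n\xrightharpoonup{*}\mu,\qquad\tau\mu^n\to\tau\mu\ \text{ in }H^{-1}(\Omega),\qquad\int_\Omega\varphi_\SS(\mu^n)\le\int_\Omega\varphi_\SS(\mu).
\]
Hence there are $\beta^n\to\beta$ in $L^2(\Omega)$ with $\Curl\beta^n=\tau\mu^n$. As $\Omega$ is simply connected, $\beta^n-\tau\,\eta*\mu^n=\nabla v^n$ with $v^n\in H^1(\Omega)$, and by density we may take $v^n\in C_c^\infty(\R^2;\R^2)$. For the recovery sequences of Step~1, the upper limits of $|\mu_j|(\Omega)/N$ and $\|\beta_j\|_2^2/(N\Lambda)$ are bounded independently of $n$. The weak topologies are metrizable on bounded sets, so a diagonal argument concludes the proof.
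\end{proof}

\section{The nonlinear model}\label{s:nl}

We show that a sequence of bounded energy is almost linear after a rotation. Since $\omega\le1$ on $(0,1]$, assumption~\eqref{eq:eps} gives $\log(1/\eps)\ge\Lambda-\lambda(\eps)$, so that $\eps\le\e^{-3\Lambda/4}$. In this section $M$ stands for any quantity of the form $\Lambda^C\eps^{-C\alpha}$; thus $M=\eps^{-o(1)}$.

\begin{proposition}\label{p:lin}
Let $\mathcal G_j(\mu_j,\beta_j)\le C$. Along a subsequence there are rotations $R_j\to R$ such that, with $F_j\coloneqq(R_j^T\beta_j-I)/\eps$, the sequence $(R_j^T\mu_j,F_j)$ is almost linear, the matrix $\int\zeta_0F_j\de x$ is symmetric, and
\begin{equation}\label{eq:taylor}
\mathcal G_j(\mu_j,\beta_j)\ge\frac{1-o(1)}{N\Lambda}\int_\Omega\frac12\C e_j:e_j\de x .
\end{equation}
\end{proposition}

\begin{proof}
Let $h\coloneqq\eps^{-1}\dist(\beta_j,SO(2))$, so that $\|h\|_2^2\le CN\Lambda$. Note that $V_s$ is unchanged by a rotation of the Burgers vectors.

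{\bf Step 1:} \emph{Small scales.} For any rotation $R'$, the field $F\coloneqq(R'^T\beta_j-I)/\eps$ satisfies $|F|\le h+3/\eps$. So there is a splitting
\begin{equation}\label{eq:split}
F^\sym=e'+f',\qquad|e'|\le h,\qquad\vartheta_s(f')\le3s^{1-\alpha}/\eps\quad\text{for }s\le1 .
\end{equation}
For $s\le\eps^2$ we have $\vartheta_s(f')\le c\alpha$ and $s\le c\bar\rho$. Proposition~\ref{p:bdry} with $s_0\to0$ and monotonicity give
\begin{equation}\label{eq:crude}
V_s(\mu_j)\le C\Lambda^4\min\{s,\eps^2\}^{-2\alpha}\qquad\text{for all }s>0 .
\end{equation}

{\bf Step 2:} \emph{Rigidity.} By~\eqref{eq:crude}, Lemma~\ref{l:moll} applies with $A=M$, $p=\frac32$, and $t=\eps^{12}$. Hence $Q*\mu_j=\Curl(H_1+H_2)$ in $\Omega$, with $\|H_1\|_2\le M$ and $\|H_2\|_{3/2}\le M\eps^2\le\eps$. The field $\beta_j-\eps(H_1+H_2)$ is a gradient. By Proposition~\ref{p:korn}$(iii)$, there is a rotation $R'$ with
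\[
|\beta_j-R'|\le\eps(g_1+g_2),\qquad\|g_1\|_2\le M,\qquad\|g_2\|_{3/2}\le C\eps .
\]
Since also $|\beta_j-R'|\le\eps h+3$, we have $|\beta_j-R'|\le\eps(h+g_1+\min\{g_2,3/\eps\})$. The square of the last minimum has integral at most $C\eps^{-1/2}\|g_2\|_{3/2}^{3/2}\le C\eps$. Therefore $\|\beta_j-R'\|_2\le\eps M$.

Let $R_j$ be a rotation closest to $\bar\beta_j\coloneqq\int\zeta_0\beta_j\de x$. Then $R_j^T\bar\beta_j$ is symmetric and $|R_j-R'|\le\eps M$. Hence $\int\zeta_0F_j\de x$ is symmetric and $\|F_j\|_2\le M$. We pass to a subsequence with $R_j\to R$.

{\bf Step 3:} \emph{Linearization.} Let $\Omega_j\coloneqq\{\eps|F_j|\le\alpha\}$ and
\[
e_j\coloneqq\eps^{-1}\Big(\sqrt{\beta_j^T\beta_j}-I\Big)\chi_{\Omega_j},\qquad f_j\coloneqq F_j^\sym-e_j .
\]
In $\Omega_j$ we have $\det\beta_j>0$, so $W(\beta_j)=W(I+\eps e_j)$ by frame indifference. Since $e_j$ is symmetric and $\eps|e_j|\le C\alpha$, Taylor's formula gives~\eqref{eq:taylor}, and thus $\|e_j\|_2^2\le CN\Lambda$. Next, $|f_j|\le C\eps|F_j|^2$ in $\Omega_j$, while $|f_j|\le|F_j|\le\alpha^{-1}\eps|F_j|^2$ outside. Hence
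\begin{equation}\label{eq:f}
\|f_j\|_1\le\eps M,\qquad\|f_j\|_2\le M ,
\end{equation}
and $\|f_j\|_p\to0$ for $p<2$ by interpolation. For fixed $\kappa$, \eqref{eq:eps} and~\eqref{eq:scales} give
\[
\eps\le\sigma_{\kappa/2}\le\sigma_\kappa\e^{-\kappa\Lambda/2}\le\sigma_\kappa^{1+\kappa^2/2}.
\]
So $\eps M\le\sigma_\kappa$ for large $j$, and (P1) holds.

{\bf Step 4:} \emph{Large scales.} For $s\le\eps^{1/2}$, \eqref{eq:crude} gives $V_s(\mu_j)\le C\Lambda^4s^{-8\alpha}$. For $s\in[\eps^{1/2},1]$, \eqref{eq:f} gives $\vartheta_s(f_j)\le\eps^{1/4}\le c\alpha$. We can thus apply Proposition~\ref{p:bdry} with $s_0=\eps^{1/2}$, if this is less than $c\bar\rho$. As $c\sqrt\alpha\ge8\alpha$, the same bound on $V_s(\mu_j)$ extends to all $s\le c\bar\rho$. This implies (P2).

Finally, assume (H2), so that $\delta^{-\alpha}\le\Lambda$ and $\alpha\Lambda\le1$. If $\eps\le\delta\e^{-3\Lambda}$, we take $s_j=\delta\e^{-\Lambda}$ and the splitting of Step~3. Otherwise, we take $s_j=\delta\e^{-4\Lambda}$ and the splitting~\eqref{eq:split} with $R'=R_j$. By~\eqref{eq:f} and~\eqref{eq:split}, respectively, in both cases $\vartheta_s(f_j')\le\Lambda^C\e^{-\Lambda}$ for $s\in[s_j\e^{-\Lambda},s_j]$. This is (P3).
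\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nl}]
{\bf Compactness and $\Gamma$-liminf inequality.} We combine Propositions~\ref{p:lin} and~\ref{p:low}, noting that $S_j=0$. This gives $(i)$, and also the lower bound for the rotations $R_j$ of Proposition~\ref{p:lin}. Suppose that~\eqref{eq:cnl} holds in the sense of distributions with other rotations $\hat R_j$ and limit $\hat\beta$. Testing both convergences with $\zeta_0$, we find $\hat R_j^TR_j=I+\eps\sqrt{N\Lambda}\,A_j$ with $A_j$ bounded. Since $\eps\sqrt{N\Lambda}\to0$, the limits of $\hat R_j$ and $R_j$ coincide, and every limit point $A$ of $A_j$ is skew-symmetric. Thus $\hat\beta=\beta+A$, and $(ii)$ follows.

{\bf $\Gamma$-limsup inequality.} By Step~2 of the proof of Theorem~\ref{t:lin}$(iii)$, we may assume that $(R^T\mu,\beta)$ is as in Step~1 of that proof. Let $\mu_j'$ and $F_j=H_j+\sqrt{N\Lambda}P_j$ be the recovery sequence constructed there, for the lattice $R^T\SS$. We set $\mu_j\coloneqq R\mu_j'$ and $\beta_j\coloneqq R(I+\eps F_j)$. Since $\|F_j\|_2^2\le CN\Lambda$ and $W(I+A)\le C|A|^2$, Taylor's formula gives
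\[
\eps^{-2}\int_\Omega W(\beta_j)\de x\le\frac12\int_\Omega\C F_j:F_j\de x+o(N\Lambda)+C\int_{\{\eps|F_j|>\alpha\}}|F_j|^2\de x .
\]
We have $\eps\sqrt{N\Lambda}\|P_j\|_\infty=o(\alpha)$. Hence, at a point $x$ with $\eps|F_j|>\alpha$, we have $|F_j|\le2|H_j|\le C\omega(|x-x_i|)/|x-x_i|$ for some $i$, which forces $|x-x_i|\le C\eps/\alpha$. By~\eqref{eq:eps}, the last integral is therefore at most
\[
CN\lambda(C\eps/\alpha)\le CN\big(\lambda(\eps)+\log(C/\alpha)\big)=o(N\Lambda).\qedhere
\]
\end{proof}

\section{Optimality}\label{s:opt}

We use the vector field $Z(x)\coloneqq\frac{Jx}{2\pi|x|^2}\int_{B_{|x|}}Q$, which satisfies $\Curl(\xi\otimes Z)=\xi Q$. By Lemma~\ref{l:Q}$(i)$, $|Z(x)|+|x||\nabla Z(x)|\le C\omega(|x|)/|x|$. Integrating separately over $B_{2|x-y|}(y)$ and its complement, we get
\begin{equation}\label{eq:dip}
\|Z(\cdot-x)-Z(\cdot-y)\|_{L^2(\Omega)}^2\le C\alpha^{-1}\omega(|x-y|)^2\qquad\text{if }3|x-y|\le\bar\rho .
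\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:opt}$(i)$]
Along a subsequence, $\rho\ge\rho_0$ for some $\rho_0\in(0,1)$, and $\delta^{2\alpha}\le C\alpha$. Both $N$ and $\Lambda$ are then comparable to $1/\alpha$, and $\omega(r)\le Cr^\alpha$. Choose a piece of $\partial\Omega$ of diameter at most $\rho_0/16$ which, in suitable coordinates, is a Lipschitz graph with $\Omega$ above it. On it take $n\coloneqq\lceil\alpha^{-2}\rceil$ points $y_i$ with equally spaced abscissae, with spacing $h$ comparable to $1/n$. Let $\delta'\coloneqq\max\{\delta,\alpha^{1/\alpha}\}$. Then $\delta'^{\,2\alpha}\le C\alpha$, and $\delta'$ is smaller than any power of $\alpha$. For a large constant $C'$, the points $x_i\coloneqq y_i+C'\delta'e_2$ satisfy $d(x_i)>\delta$. We set
\[
\mu_j\coloneqq b_1\sum_i\delta_{x_i}\in\X_j,\qquad\mu_j^0\coloneqq b_1\sum_i\delta_{y_i}.
\]
Clearly $\mu_j\to0$ in $\mathcal D'(\Omega)$. We claim that $\|Q*\mu_j\|_{H^{-1}(\Omega)}\le C/\alpha$.

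For $x\in\Omega$, the distance $|x-y_i|$ is at least $d(x)$, and at least the difference of the abscissae. We isolate the two points with closest abscissa and compare the rest of the sum with an integral. This gives
\[
d(x)\,|Q*\mu_j^0(x)|\le C\alpha\,d(x)\sum_i|x-y_i|^{\alpha-2}\le C\alpha\big(\max_i|x-y_i|^{\alpha-1}+n\big).
\]
By Hardy's inequality, $\|Q*\mu_j^0\|_{H^{-1}(\Omega)}^2\le C\alpha^2(n/\alpha+n^2)\le C\alpha^{-2}$.

Next, $Q*(\mu_j-\mu_j^0)$ is the curl of $b_1\otimes\sum_i(Z(\cdot-x_i)-Z(\cdot-y_i))$. Each summand has $L^2$ norm at most $C$ by~\eqref{eq:dip}, and is bounded by $C\delta'h^{-2}$ outside $B_{h/4}(y_i)$. These balls are disjoint, so the squared $L^2$ norm of the sum is at most $Cn+C(n\delta'h^{-2})^2\le C\alpha^{-2}$. The claim follows.

Hence there is $\beta_j$ with $\Curl\beta_j=Q*\mu_j$ and $\|\beta_j\|_2\le C\sqrt{N\Lambda}$. Both energies are bounded, and along a subsequence $\beta_j/\sqrt{N\Lambda}\rightharpoonup\beta$ in $L^2(\Omega)$. Finally, fix a ball $B\Subset\Omega$ whose points are within $\rho_0/4$ of all the $x_i$. Since $Q\ge c\alpha$ in $B_{\rho_0/4}$, we have $b_1\cdot\Curl\beta_j\ge c\alpha n\ge c\sqrt{N\Lambda}$ in $B$. Therefore $\Curl\beta\ne0$.
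\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:opt}$(ii)$]
The example is a tiny rotated grain. We fix $j$ so large that $d>\delta$ on $B$, and allow the constants to depend on $j$. Let $A>0$, and let $P\subset B$ be a rhombus of small side $\ell$ whose outer normal $\mathsf n$ takes the values $\pm b_1,\pm b_2$. Divide each side into $n\coloneqq\lceil A\ell^{-\alpha}\rceil$ equal segments, and put a dislocation with Burgers vector $\mathsf n$ at each midpoint. This defines $\mu\in\X_j$, with $|\mu|(B)=4n\to\infty$ as $\ell\to0$. Let $\mu^0\coloneqq-\frac n\ell\nabla\chi_P$, the measure on $\partial P$ with density $\frac n\ell\mathsf n$, and set
\[
\beta\coloneqq\beta'+\beta'',\qquad\beta'\coloneqq\frac n\ell(Q*\chi_P)J,\qquad\beta''\coloneqq\int{\rm d}(\mu-\mu^0)(y)\otimes Z(\cdot-y).
\]
Since $\Curl(uJ)=-\nabla u$ for scalar $u$, we have $\Curl\beta=Q*\mu$. The field $\beta'$ is skew-symmetric. By~\eqref{eq:dip} and Minkowski's inequality,
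\[
\|\beta^\sym\|_2\le\|\beta''\|_2\le Cn(\ell/n)^\alpha\le CAn^{-\alpha}\to0\qquad\text{as }\ell\to0 .
\]
On the other hand, $Q*\chi_P\ge c\ell^\alpha$ on a fixed fraction of $P$, so $\|\beta'\|_{L^2(P)}\ge cA$. Also $\|\beta'\|_{L^1(\Omega)}\le Cn\ell\to0$. Hence the skew-symmetric matrix $S$ minimizing $\|\beta-S\|_{L^2(B)}$, which is the skew-symmetric part of the mean of $\beta$, tends to zero. Thus $\|\beta-S\|_{L^2(B)}\ge cA/2$ for small $\ell$. For each $j$ we choose first $A$ large and then $\ell$ small.
\end{proof}

\appendix

\section{Riesz potentials}

\begin{proof}[Proof of Lemma~\ref{l:Q}]
The first two assertions in $(i)$ follow from the properties of $\overline w$. Since
\[
\alpha\gamma_\alpha=2\pi\,2^\alpha\,\frac{\Gamma(1+\frac\alpha2)}{\Gamma(1-\frac\alpha2)}=2\pi(1+O(\alpha)),
\]
the bounds on $\nabla^kQ$ follow from the definition of $Q$ by differentiation. For $|x|\le\rho$,
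\[
0\le\bar\rho^{-\alpha}\gamma_\alpha^{-1}|x|^{\alpha-2}-Q(x)\le\bar\rho^{-\alpha}\gamma_\alpha^{-1}(\rho/2)^{\alpha-2}.
\]
Integrating over $B_s$ gives the last estimate in $(i)$ for $s\le\rho$. For $s\ge\rho$, both of its sides are independent of $s$.

As $\omega(s|y|)\le\omega(s)\max\{1,|y|\}^\alpha$, part $(i)$ yields
\begin{equation}\label{eq:Qs}
|\nabla^kQ^s(y)|\le C_k\alpha\max\{1,|y|\}^\alpha|y|^{-2-k},\qquad\int_{B_{1/2}}Q^s\de y=1+O(\alpha).
\end{equation}
We split the convolution at $|y|=\frac12$ and subtract $h(x)$ in the inner part. This gives
\begin{equation}\label{eq:approx}
|Q^s*h(x)-h(x)|\le C\alpha\Big(\|h\|_{W^{1,\infty}(B_{1/2}(x))}+\int_{|y|>1/2}\frac{|h(x-y)|}{|y|^{3/2}}\de y\Big).
\end{equation}
Since $Q^1=Q$, this proves $(ii)$. If $h$ is homogeneous of degree $-1$ and $s=|x|$, then $Q*h(x)=\omega(s)s^{-1}(Q^s*h)(x/s)$, so~\eqref{eq:approx} also proves $(iii)$. Finally, let $h=\Delta^3h_0$ with $h_0\in C_c^\infty(B_r)$ and $r\ge1$. For $|y|\le2r$, part $(iv)$ follows from~\eqref{eq:approx}. For $|y|\ge2r$, we write $Q^s*h(y)=(\Delta^3Q^s)*h_0(y)$ and use~\eqref{eq:Qs} with $k=6$.
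\end{proof}

\end{document}
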